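\documentclass[11pt,onecolumn,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}
\title{\bf Relativistic collapse noise makes space opaque: photon absorption,
locality, and the frame dependence of reduction rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adler has argued that if the noise in objective reduction models is strong
enough to make latent image formation a measurement, it must be colored and
frame dependent. We show that frame dependence is required at every nonzero
noise strength. A locally coupled, Lorentz invariant noise, of any spin and any
spectrum, absorbs a single photon at a rate that is either zero or infinite. If
the rate is zero, locality and the soft photon theorem imply that the noise does
not scatter any stable charged particle, so it cannot drive CSL reduction. The
divergence occurs at first order in the noise strength, and is not removed by
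subtracting the response of the vacuum. Dropping Lorentz invariance, we show
that for every mass coupled stationary noise with finite photon absorption, the
reduction rate of a fast apparatus, in its own rest frame, falls as the inverse
of its Lorentz factor.
\end{abstract}
\maketitle

\section{The argument from colored noise to a preferred frame, and what it
leaves open}

In a 2018 paper \cite{adler}, Adler asked whether experiment permits a
relativistic version of the continuous spontaneous localization (CSL) model
\cite{csl}, and concluded that it does not. His reasoning has three steps.
Reduction during latent image formation calls for a noise coupling
$\lambda\sim2\times10^{-9\pm1}\,{\rm s}^{-1}$, at correlation length
$r_C=10^{-5}$ cm. Radiation and heating bounds allow this only if the noise has
a frequency cutoff. Such a cutoff singles out a Lorentz frame.

The argument says nothing about weaker noises. These have since become the more
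relevant ones, because a later cantilever experiment \cite{vinante} gave
$\lambda\lesssim2\times10^{-10}\,{\rm s}^{-1}$. Moreover, a colored noise need
not single out a frame. Set $\hbar=c=1$, and write $Q^2=\vec q^{\,2}-\omega^2$
for a noise mode of four-momentum $q=(\omega,\vec q)$. The spectrum
\begin{equation}\label{example}
F(Q^2)=(4\pi)^{3/2}\lambda r_C^3\,\theta(Q^2)\,e^{-Q^2r_C^2}
\end{equation}
is both colored and Lorentz invariant, and it reproduces CSL for slowly moving
matter.

Spectra supported at spacelike momenta were introduced by Pearle
\cite{pearle99}. He showed that they leave the vacuum unexcited at first order
in $\lambda$, though not at second order. He later found \cite{pearle05} that
his model, which has a single value of $Q$, excites germanium nuclei too often
at the conventional parameter values. Myrvold \cite{myrvold} proved a no-go
theorem for Markovian theories with a stable vacuum and only standard fields,
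and Jones, Gasbarri, and Bassi \cite{jones} excluded couplings to the particle
number density. Two recent proposals lie outside these results. Gundhi,
Di\'osi, and Carlesso \cite{gundhi} couple an invariant colored noise to a local
field and remove vacuum excitation by normal ordering. Piccione \cite{piccione}
gives a flash model with a related weak coupling limit, in which the response
of the vacuum is subtracted from the dynamics. Both obtain finite heating rates
for a free scalar field at leading order. A current survey \cite{mucino} regards
relativistic collapse as a promising program with technical obstacles still to
be overcome.

We shall find an obstruction that does not depend on the size of $\lambda$, on
the Markov property, or on vacuum stability. Our main result is the following.
\begin{quote}
{\it Let a noise with finitely many components and a Poincar\'e invariant
correlation function be coupled to local, gauge invariant fields. If the noise
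elastically scatters any stable charged particle, then a single photon in empty
space is absorbed at an infinite rate.}
\end{quote}
The statement refers to first order in the noise strength and in the fine
structure constant $\alpha$, with the strong interactions treated exactly. It is
derived in Secs.~II--IV from the standard assumptions of scattering theory,
which are listed in Sec.~IV. For the usual mass proportional coupling, Sec.~V
gives a second derivation by direct calculation. In Sec.~VI we drop Lorentz
invariance and determine how the reduction rate must then depend on the frame.

\section{An invariant noise of any spin scatters particles only through a
scalar, spacelike part}

The density matrix of a collapse model with colored noise evolves in the same
way as that of a system in a random Hermitian potential
\cite{pearle99,adlerbassi}. Transition rates can therefore be calculated from
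\begin{equation}\label{coupling}
H_I=\int d^3x\,\phi^a(x)O_a(x),\qquad
{\cal E}[\phi^a(x)\phi^b(y)]=\int\frac{d^4q}{(2\pi)^4}\,
e^{-iq\cdot(x-y)}S^{ab}(q).
\end{equation}
Here the $\phi^a$ are real noises with zero mean, the $O_a$ are local, gauge
invariant Bose fields, and $S(q)$ is a non-negative Hermitian matrix. Only the
two-point function enters at first order, so the noise need not be Gaussian.
Smearing $O_a$ with a fixed Lorentz invariant function only redefines $S$. For a
particle of momentum $p$, with covariant normalization of states, the golden
rule gives
\begin{equation}\label{golden}
d\Gamma=\frac{1}{2p^0}\frac{d^4q}{(2\pi)^4}\sum_X(2\pi)^4
\delta^4(P_X-p-q)\,S^{ab}(q){\cal M}_a{\cal M}_b^*,\qquad
{\cal M}_a=\langle X|O_a(0)|p\rangle.
\end{equation}

Suppose that the noise transforms in a finite dimensional representation $D$ of
the Lorentz group, and is statistically invariant, so that
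$S(\Lambda q)=D(\Lambda)S(q)D(\Lambda)^\dagger$. Then at spacelike $q$ it is
equivalent to a set of scalar noises.\footnote{This is an application of
Wigner's little group method \cite{wigner}. For vectors and second rank tensors
the restriction imposed by positivity was found by Bednorz and Belzig
\cite{bednorz}; for metric fluctuations see also \cite{oppenheim}.}

To see this, let $S_Q$ be the value of $S$ at $q_Q=(0,0,0,Q)$. For $\Lambda$ in
the connected group $SO(2,1)$ that fixes $q_Q$, we have
$D(\Lambda)S_QD(\Lambda)^\dagger=S_Q$. Hence $D(\Lambda)$ maps the range of
$S_Q$ to itself, and preserves the positive definite inner product
$(S_Qx,S_Qy)=x^\dagger S_Qy$ on that range. Since $SO(2,1)$ has no nontrivial
finite dimensional unitary representation, every vector in the range is fixed.
We can therefore write
\begin{equation}
S_Q=F(Q^2)\sum_jc_jc_j^\dagger,\qquad F(Q^2)={\rm tr}\,S_Q\geq0,
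\end{equation}
with each $c_j$ fixed by $SO(2,1)$, and define $c_j(q)$ on the whole hyperboloid
$q^2=-Q^2$ by $c_j(\Lambda q_Q)=D(\Lambda)c_j$.

On restriction to $SO(2,1)$, the irreducible Lorentz representation $(j_1,j_2)$
contains each of the spins $|j_1-j_2|,\ldots,j_1+j_2$ once. It has a fixed
vector only when $j_1=j_2=l/2$, and that vector is the traceless part of
$q^{\mu_1}\cdots q^{\mu_l}$. Thus $c_j(q)$ is a covariant polynomial in $q$, and
\begin{equation}\label{scalar}
S^{ab}(q){\cal M}_a{\cal M}_b^*=F(Q^2)\sum_j
|\langle X|O_j(0)|p\rangle|^2,\qquad O_j=c_j^a(-i\partial)O_a.
\end{equation}
At each fixed $Q$, the $O_j$ are local Lorentz scalars. From now on we write $O$
for any one of them, and leave the sum over $j$ implicit in rates.\footnote{If
$S$ is a measure, as for a line spectrum, $F(Q^2)dQ^2$ is to be read as a
positive measure and $\sum_jc_jc_j^\dagger$ as the matrix density relative to
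it. Below, ``almost every $Q$'' refers to this measure.}

In elastic scattering the momentum transfer is spacelike, unless it vanishes.
A mode with $q=0$ is constant in spacetime and cannot distinguish positions. For
a particle of mass $M$ at rest, Eqs.~\eqref{golden} and \eqref{scalar} give the
elastic rate
\begin{equation}\label{elastic}
\Gamma_{\rm el}=\frac{1}{16\pi^2M^2}\int_0^\infty dQ^2F(Q^2)\,
Q\sqrt{1+\frac{Q^2}{4M^2}}\;|\langle p'|O(0)|p\rangle|^2,
\end{equation}
where $(p'-p)^2=-Q^2$, and spins are summed and averaged as usual. For a nucleon
with $\langle p'|O(0)|p\rangle\simeq2M$ and the spectrum of Eq.~\eqref{example},
this is the CSL rate $\lambda$. Reduction of an apparatus in CSL comes from
adding these elastic amplitudes over its nuclei and electrons. Any relativistic
version of the model must therefore have $\Gamma_{\rm el}>0$ for some stable
charged particle, which is the hypothesis of our main result.

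\section{A single photon is absorbed at a rate that is either zero or infinite}

The vacuum cannot absorb a spacelike momentum, but a photon can. Consider a
photon of momentum $k=E(1,0,0,1)$ and polarization $\epsilon$, and define
\begin{equation}\label{Wdef}
W(s,Q^2)=\frac12\sum_\epsilon\sum_X(2\pi)^4\delta^4(P_X-k-q)\,
|\langle X|O(0)|k,\epsilon\rangle|^2\geq0,
\end{equation}
where $X$ runs over states of matter that contain no photon. By Lorentz
invariance, $W$ depends only on $s=(k+q)^2$ and $Q^2$. The rate at which the
spacelike noise modes convert the photon into matter is
\begin{equation}\label{photon}
\Gamma_{\rm ph}=\frac{1}{2E}\int_{Q^2>0}\frac{d^4q}{(2\pi)^4}\,
F(Q^2)W(s,Q^2).
\end{equation}
Timelike and null modes add non-negative terms to the conversion rate, so
omitting them only lowers it.

In terms of $q^\pm=q^0\pm q^3$ and the transverse momentum $\vec q_\perp$,
\begin{equation}
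Q^2=\vec q_\perp^{\,2}-q^+q^-,\qquad s=2Eq^--Q^2.
\end{equation}
Since $W$ vanishes for $s<0$, only $q^->0$ contributes, and we can trade $q^+$
and $q^-$ for $Q^2$ and $s$,
\begin{equation}
d^4q=\frac12\,dq^+dq^-d^2q_\perp=\frac12\,dQ^2\frac{ds}{s+Q^2}\,d^2q_\perp.
\end{equation}
At fixed $s$ and $Q^2$ every value of $\vec q_\perp$ is allowed, and the
integrand does not depend on it. Therefore
\begin{equation}\label{dichotomy}
\Gamma_{\rm ph}=\frac{I}{64\pi^4E}\int d^2q_\perp,\qquad
I=\int_0^\infty dQ^2F(Q^2)\int_0^\infty ds\,\frac{W(s,Q^2)}{s+Q^2},
\end{equation}
which is infinite unless $I=0$.

The origin of the divergence is that the Lorentz transformations fixing a
photon momentum form a noncompact group, which translates
$\vec q_\perp$.\footnote{The corresponding argument for the vacuum, using the
whole Lorentz group, is due to Pearle \cite{pearle99} and Myrvold
\cite{myrvold}. Hossenfelder \cite{hossenfelder} has discussed the difficulty
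that the photon's little group poses for invariant scattering off spacetime
defects.} For a massive particle the corresponding group is compact, which is
why the free particle rates of \cite{pearle99,gundhi,piccione} can be finite.
No part of Eq.~\eqref{dichotomy} is present in the absence of the photon, so
subtracting the response of the vacuum does not remove it.

There remains the possibility that $I=0$. One might hope to arrange this by
coupling the noise only to nucleons, or by adding local terms that cancel the
absorption amplitudes. We show next that this cannot be done without also
losing the reduction.

\section{A noise that does not absorb photons does not scatter charges}

We begin by stating the three properties of quantum field theory that will be
used.

(1) With the coupling to photons turned off, matter obeys the Wightman axioms
\cite{sw} and has a mass gap. We denote by ${\cal H}_0$ the states obtained from
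the vacuum by applying products of fields smeared with Schwartz functions. Wave
packets of the stable particles, such as electrons and stable nuclei, belong to
${\cal H}_0$.

(2) The response to an external electromagnetic potential is causal and local.
That is, to first order,
\begin{equation}\label{response}
\delta O(x)=\int d^4y\,R^\mu(x,y)A_\mu(y),
\end{equation}
where the operator valued distribution $R^\mu$ is covariant and conserved,
vanishes unless $x$ lies in the closed future light cone of $y$, and commutes
with fields at spacelike separation from both $x$ and $y$. These are the usual
properties of the retarded commutator $-i\theta(x^0-y^0)[O(x),J^\mu(y)]$ with
the electromagnetic current, completed by contact terms. The contact terms are
arbitrary apart from covariance and gauge invariance, so nonminimal couplings
are included.

(3) Scattering amplitudes exist. To first order in the charge, the amplitude for
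absorbing a photon is the matrix element of Eq.~\eqref{response} with
$A_\mu=\epsilon_\mu e^{-ik\cdot y}$. When $R^\mu$ is integrated against the
plane wave pulses introduced below, with a smooth spacetime cutoff that is then
removed, its matrix elements in ${\cal H}_0$ converge to the corresponding
superpositions of momentum space amplitudes. For a stable particle of charge
$e_p$ and any spin, the amplitude is continuous at small nonzero $k$ and obeys
the soft photon theorem \cite{soft}, which up to an overall phase reads
\begin{equation}\label{low}
\langle p'|O(0)|p;k,\epsilon\rangle=e_p\left[
\frac{\epsilon\cdot p'}{k\cdot p'}-\frac{\epsilon\cdot p}{k\cdot p}\right]
\langle p'|O(0)|p\rangle+\hbox{terms bounded as }k\to0.
\end{equation}

Now suppose that $I=0$. Since $W$ is non-negative, for almost every $Q$ it
vanishes identically in $s$. Fix such a $Q>0$ and one of the corresponding
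scalars $O$. By Eq.~\eqref{Wdef},
\begin{equation}\label{transparent}
\langle X|O(0)|k,\epsilon\rangle=0\quad\hbox{whenever}\quad(P_X-k)^2=-Q^2.
\end{equation}
This concerns a photon alone. We shall turn it into a statement about a photon
in the presence of arbitrary matter.

\subsection{The response to two crossed pulses vanishes in every state}

Let $x^\pm=x^0\pm x^3$, and let $f$ and $h$ be arbitrary smooth functions that
vanish outside an interval $[-\ell,\ell]$. Consider a light pulse and a noise
pulse moving in opposite directions,
\begin{equation}\label{pulses}
A_\mu(y)=\epsilon_\mu f(y^-),\qquad\varphi(x)=h(x^+)e^{iQx^1},\qquad
\epsilon^\mu=(0,1,0,0).
\end{equation}
Their Fourier components have momenta
\begin{equation}\label{momenta}
k=(w,0,0,w),\qquad q=(w',Q,0,-w'),
\end{equation}
with $w$ and $w'$ real. The point of this choice is that $q^2=-Q^2$ for every
$w'$. The noise pulse thus has sharp edges, although it is built from a single
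hyperboloid.\footnote{Operators integrated over null planes are used in a
similar spirit in the study of shock waves \cite{shocks}. Wedge localization was
used to restrict scattering by Borchers, Buchholz, and Schroer \cite{bbs}, and
the Reeh--Schlieder theorem is also the main tool of \cite{myrvold}.} Define
\begin{equation}\label{Bdef}
B=\int d^4x\,d^4y\,\varphi(x)R^\mu(x,y)A_\mu(y),
\end{equation}
in the sense of matrix elements specified in (3). It has two properties.

First, $B$ annihilates the vacuum. A Fourier component of $B$ transfers the
momentum $P=k+q$, with $P^+=2w$, $P^-=2w'$, and $|\vec P_\perp|=Q$. This can be
the momentum of a state only if $P^\pm\geq0$ and $P^+P^-\geq Q^2>0$, which
requires $w>0$. For $w>0$ the component is a photon absorption amplitude with
$q^2=-Q^2$, and vanishes by Eq.~\eqref{transparent}. Hence
\begin{equation}\label{kills}
\langle\Psi|B|0\rangle=0\quad\hbox{for all }\Psi\in{\cal H}_0.
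\end{equation}

Second, $B$ is localized in a wedge. In Eq.~\eqref{Bdef} the pulses require
$y^-\geq-\ell$ and $x^+\leq\ell$, while causality requires $x^\pm\geq y^\pm$. It
follows that $x^-\geq-\ell$ and $y^+\leq\ell$ as well. Both $x$ and $y$ are then
spacelike to every point $z$ of the open wedge
\begin{equation}\label{wedge}
z^-<-\ell,\qquad z^+>\ell.
\end{equation}

Let $C$ be a product of fields smeared over bounded regions inside this wedge.
By (2), $C$ commutes with each cutoff version of $B$. Removing the cutoff and
using Eq.~\eqref{kills}, we get
\begin{equation}\label{commute}
\langle\Psi|BC|0\rangle=\langle C^\dagger\Psi|B|0\rangle=0.
\end{equation}
The Reeh--Schlieder argument \cite{sw} now applies. For any matter fields
$\chi_1,\ldots,\chi_n$, consider
\begin{equation}
G(z_1,\ldots,z_n)=\langle\Psi|B\,\chi_1(z_1)\cdots\chi_n(z_n)|0\rangle.
\end{equation}
By (3) this is a limit of tempered distributions, and so is itself tempered. By
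the spectrum condition, its Fourier transform in the variables
$z_1,z_2-z_1,\ldots,z_n-z_{n-1}$ is supported in a product of forward cones.
Hence $G$ is the boundary value of a function analytic in a tube. By
Eq.~\eqref{commute} it vanishes on an open set, so by the edge of the wedge
theorem it vanishes everywhere. We conclude that
\begin{equation}\label{Bzero}
\langle\Psi|B|\Phi\rangle=0\quad\hbox{for all }\Psi,\Phi\in{\cal H}_0.
\end{equation}

\subsection{The soft photon limit removes the coupling to every charge}

Take $\Phi$ and $\Psi$ to be wave packets of a stable particle of mass $M$ and
charge $e_p\neq0$. Up to a constant, the kernel of $B$ between momenta $p$ and
$p'$ is
\begin{equation}
\delta^2(\vec p^{\,\prime}_\perp-\vec p_\perp-\vec q_\perp)\,
\tilde f(w)\,\tilde h(w')\,\langle p'|O(0)|p;k,\epsilon\rangle,
\end{equation}
where $\vec q_\perp=(Q,0)$, $2w=p'^+-p^+$, and $2w'=p'^--p^-$. The Fourier
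transforms $\tilde f$ and $\tilde h$ can be chosen nonzero at any given
arguments. So Eq.~\eqref{Bzero} requires the amplitude in Eq.~\eqref{low} to
vanish for these momenta at all small $w>0$.

Choose $p$ at rest. Then
\begin{equation}
\epsilon\cdot p=0,\qquad\epsilon\cdot p'=-Q,\qquad
k\cdot p'=wp'^-=w\,\frac{M^2+Q^2}{M+2w}.
\end{equation}
Multiplying Eq.~\eqref{low} by $w$ and letting $w\to0$, we find
\begin{equation}\label{vanish}
\frac{e_pMQ}{M^2+Q^2}\,\langle p'|O(0)|p\rangle=0,\qquad(p'-p)^2=-Q^2,
\end{equation}
for all initial and final spin states. All pairs $p,p'$ with this momentum
transfer are related by Lorentz transformations, and Eq.~\eqref{vanish} holds
for each $O_j$ and almost every $Q$. By Eq.~\eqref{elastic},
$\Gamma_{\rm el}=0$.

Thus $\Gamma_{\rm el}>0$ for any one stable charged particle implies $I>0$, and
by Eq.~\eqref{dichotomy} the photon absorption rate is then infinite. This
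establishes the main result.

\section{The absorption rate for mass proportional coupling}

With mass proportional coupling, $O$ contains the electron term $g\bar\psi\psi$,
where $g=m/m_N$ is the ratio of the electron and nucleon masses. We can then
calculate the contribution $W_e$ of electron--positron pairs to $W$, without
using Sec.~IV.

Let $p_1,p_2$ be the momenta of the pair and put $\kappa_i=2p_i\cdot k$, so that
$\kappa_1+\kappa_2=s+Q^2$. After use of the Dirac equation, the two tree
diagrams give, for real $\epsilon$,
\begin{equation}
{\cal M}=eg\,\bar u(p_1)\left[\Big(\frac1{\kappa_1}+\frac1{\kappa_2}\Big)
\slashed\epsilon\slashed k-\xi\right]v(p_2),\qquad
\xi=\frac{2p_1\cdot\epsilon}{\kappa_1}-\frac{2p_2\cdot\epsilon}{\kappa_2}.
\end{equation}
In the spin sum, the first term squared gives
$2(\kappa_1+\kappa_2)^2/(\kappa_1\kappa_2)$, the second gives $2(s-4m^2)\xi^2$,
and the cross term gives $-2(\kappa_1+\kappa_2)\xi^2$. In the center of mass
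frame $\kappa_{1,2}=\frac12(s+Q^2)(1\mp\beta\cos\theta)$, with
$\beta=(1-4m^2/s)^{1/2}$, and so
\begin{equation}\label{spinsum}
\sum_{\rm spins}|{\cal M}|^2=e^2g^2\left[\frac{8}{1-\beta^2\cos^2\theta}
-2(Q^2+4m^2)\xi^2\right].
\end{equation}
For polarization normal to the reaction plane, $\xi=0$. For the other
polarization the bracket is non-negative, since the left side is a sum of
squares, and it is no larger than its first term. Averaging over polarizations
and angles, and multiplying by the two-body phase space $\beta/8\pi$, we obtain
\begin{equation}\label{Wbound}
\alpha g^2L(s)\leq W_e(s,Q^2)\leq2\alpha g^2L(s),\qquad
L(s)=\ln\frac{1+\beta}{1-\beta},
\end{equation}
for every $Q$ and every $s>4m^2$, with $\alpha=e^2/4\pi$. Hence $I>0$ for every
nonzero spacelike spectrum, in agreement with the general argument.

For later use we note that
\begin{equation}\label{Lint}
\int_{4m^2}^sds'L(s')=(s-2m^2)L(s)-s\beta\geq\frac s2\quad\hbox{for }s\geq8m^2.
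\end{equation}
The inequality holds because the ratio of the integral to $s$ exceeds $0.6$ at
$s=8m^2$, and increases with $s$ since $L$ does.

\section{For every admissible noise, the reduction rate depends on the frame}

Once invariance is given up, one could still hope for a noise whose preferred
frame does not show up in reduction rates, or shows up only at inaccessible
energies. To examine this, let the noise be a mass coupled scalar with an
arbitrary spectrum $S(q)=S(-q)\geq0$. We assume that it is stationary and
homogeneous, but not that it is isotropic. We work in any one inertial frame,
and call the noise admissible if the absorption rate $\bar\Gamma_{\rm ph}$,
averaged over photon directions, is finite at some photon energy $E$.

For spacelike $q$, define the positive measure
\begin{equation}\label{nu}
d\nu=\frac{d^4q}{(2\pi)^4}\frac{S(q)}{|\vec q\,|}.
\end{equation}
On averaging over photon directions, $s$ is distributed uniformly over an
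interval of length $4E|\vec q\,|$. The lower end of the interval is negative,
and the upper end is
\begin{equation}
s_+=(\omega+|\vec q\,|)\big[2E-(|\vec q\,|-\omega)\big].
\end{equation}
If $\omega>0$ and $Q\leq E$, then $|\vec q\,|-\omega\leq Q\leq E$, and so
$s_+\geq2E\omega$. If also $\omega\geq\omega_0\equiv4m^2/E$, then
$s_+\geq8m^2$. Keeping only these modes in Eq.~\eqref{photon}, with $S$ in place
of $F$, and using Eqs.~\eqref{Wbound} and \eqref{Lint}, we get
\begin{equation}\label{master}
\bar\Gamma_{\rm ph}\geq\frac1{8E^2}\int_{Q\leq E,\ \omega\geq\omega_0}d\nu
\int_{4m^2}^{s_+}ds\,W_e\geq\frac{\alpha g^2}{8E}
\int_{Q\leq E,\ \omega\geq\omega_0}\omega\,d\nu.
\end{equation}

In the rest of this section we count only the reduction produced by modes with
$0<Q\leq E$, and all integrals are restricted accordingly. For $E=10$ keV this
includes every correlation length down to a fraction of an atomic radius.
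Shorter lengths are covered by using photons of higher energy.

\subsection{The reduction rate falls as the inverse of the Lorentz factor}

Consider a rigid body of mass $nm_N$, in a superposition of two positions a
distance $d$ apart in its rest frame, moving with four-velocity
$u=\gamma(1,\vec v)$. Let $\Delta\rho$ be the difference between the rest frame
mass densities of the two branches, in units of $m_N$. In the random potential
the branches acquire the relative phase $\Theta=\int d^4x\,\phi\,\Delta\rho$,
and to first order the off-diagonal element of the density matrix is multiplied
by $1-\frac12{\cal E}[\Theta^2]$. As usual we identify its rate of decay with
the reduction rate. Per unit proper time, this is
\begin{equation}\label{rate}
\Gamma(u)=\pi\int\frac{d^4q}{(2\pi)^4}\,S(q)\,\delta(q\cdot u)\,
|\Delta\tilde\rho|^2,
\end{equation}
where $\Delta\tilde\rho$ is the spatial Fourier transform in the rest frame of
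the body. In that frame the contributing modes are static and have wave number
$Q$. Let $K(Q)$ be the average of $|\Delta\tilde\rho|^2$ over orientations of
the whole arrangement. Since $|1-e^{ix}|^2\leq2|x|$,
\begin{equation}\label{Kbound}
K(Q)\leq2n^2Qd.
\end{equation}

We also average over the direction of $\vec v$. The average of
$\delta(q\cdot u)$ is $1/(2\gamma v|\vec q\,|)$ when $|\omega|<v|\vec q\,|$,
that is, when $|\omega|<\gamma vQ$, and is zero otherwise. The averaged rate is
therefore
\begin{equation}\label{average}
\bar\Gamma(v)=\frac{\pi}{2\gamma v}\int_{|\omega|<\gamma vQ}K(Q)\,d\nu.
\end{equation}
The integral is finite at each $v$, because the region is bounded,
$K/|\vec q\,|\leq2n^2d$, and a power spectrum has finite weight in any bounded
region of $q$.

To control the remaining modes, put $V=\int|\omega|\,d\nu$. The part of $V$ from
$|\omega|<\omega_0$ is finite, since this region is again bounded and
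$|\omega|<|\vec q\,|$. By Eq.~\eqref{master} and the symmetry of $S$, the rest
is at most $16E\bar\Gamma_{\rm ph}/(\alpha g^2)$. So $V$ is finite for every
admissible noise. Using Eq.~\eqref{Kbound},
\begin{equation}
\frac\pi2\int_{|\omega|\geq\gamma vQ}K(Q)\,d\nu\leq\frac{\pi n^2d}{\gamma v}\,V.
\end{equation}
It follows that the constant $\Gamma_*=\frac\pi2\int K\,d\nu$ is finite, and
that
\begin{equation}\label{law}
\frac{\Gamma_*}{\gamma v}-\frac{\pi n^2d}{(\gamma v)^2}\,V\;\leq\;
\bar\Gamma(v)\;\leq\;\frac{\Gamma_*}{\gamma v}.
\end{equation}
If reduction occurs at any nonzero speed then $\Gamma_*>0$, and
$\gamma\bar\Gamma(v)\to\Gamma_*$ as $v\to1$. The exponent is the same for all
admissible spectra. The effect is in addition to time dilation, since
$\bar\Gamma$ is already a rate per unit proper time.

Adler \cite{adler} suggested that a small boost of the apparatus can change
individual outcomes while leaving their statistics intact. Equation \eqref{law}
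shows that under large boosts the time needed to reach an outcome must change
as well, and grows without bound.

\subsection{A cutoff at the Planck scale does not help}

Suppose that $S(q)$ has an invariant form $F(Q^2)$ for $|\omega|\leq\Omega$,
with $\Omega>\omega_0$, and is arbitrary at higher frequencies. In the invariant
region $d\nu=F\,dQ^2d\omega/8\pi^3$, so Eq.~\eqref{master} gives
\begin{equation}\label{Nbound}
N\equiv\int dQ^2F(Q^2)\leq
\frac{128\pi^3E\,\bar\Gamma_{\rm ph}}{\alpha g^2(\Omega^2-\omega_0^2)}.
\end{equation}
For a body at rest, Eq.~\eqref{rate} becomes
$\Gamma=(8\pi^2)^{-1}\int dQ^2F(Q^2)\,QK(Q)$. A uniform sphere of radius $r_0$
has $K\leq4n^2b(Qr_0)^2$, where $b(x)=3(\sin x-x\cos x)/x^3$. Using $b^2\leq1$
for $x\leq2$ and $b^2\leq9(1+x^2)/x^6$ for $x\geq2$, we have $xb^2\leq2$, and
hence $QK\leq8n^2/r_0$. For every shape of $F$ and every displacement $d$,
\begin{equation}\label{sphere}
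\Gamma\leq\frac{128\pi n^2E}{\alpha g^2r_0(\Omega^2-\omega_0^2)}\,
\bar\Gamma_{\rm ph}.
\end{equation}

As an estimate, 10 keV X-rays reach us from all directions over distances
exceeding 100 Mpc, so that $\bar\Gamma_{\rm ph}\lesssim10^{-16}\,{\rm s}^{-1}$.
Take $\Omega$ to be the Planck energy, $1.2\times10^{28}$ eV.\footnote{The
estimate assumes that the noise is the same along the line of sight as in the
laboratory, and uses the tree level pair amplitude up to
$\sqrt s\sim2\times10^7$ GeV.} For a one gram drop of water, with
$n=6\times10^{23}$ and $r_0=0.62$ cm, the coefficient in Eq.~\eqref{sphere} is
about $150$. The drop would stay in a superposition for more than a million
years. For the spectrum of Eq.~\eqref{example}, $N=(4\pi)^{3/2}\lambda r_C$, and
Eq.~\eqref{Nbound} gives $\lambda\lesssim10^{-57}\,{\rm s}^{-1}$ at
$r_C=10^{-5}$ cm.

\section{Summary}

A locally coupled noise that scatters electrons or nuclei must also absorb
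photons, and if the noise is Lorentz invariant it absorbs them at an infinite
rate. Adler's conclusion that CSL noise picks a preferred frame therefore holds
for every strength, spectrum, and spin of the noise, independently of what
happens in an emulsion. This frame dependence is one of the premises from which
he argues that CSL evades the Conway--Kochen theorem \cite{conway}. The finite
free field results of \cite{gundhi,piccione} are not contradicted, but
subtracting the vacuum response cannot keep such models finite once the matter
is charged. Without Lorentz invariance, a mass coupled noise with finite photon
absorption gives a reduction rate obeying Eq.~\eqref{law}.

These results hold at leading order in the noise and in $\alpha$. For general
couplings they rest on assumptions (1)--(3), of which the last has not been
derived here from the other two; for mass proportional coupling the tree
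calculation of Sec.~V suffices. They do not address theories outside the form
of Eq.~\eqref{coupling}, such as Tumulka's fixed particle number flash model
\cite{tumulka}, or the models of Bedingham and Pearle \cite{pointer}, which use
an auxiliary field with a nonlocal coupling to matter.

\end{document}
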